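# A short proof of the Kim–Lee higher order expansions in non-divergence form homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Lee proved higher order convergence rates in the periodic homogenization of uniformly elliptic Dirichlet problems in non-divergence form. Their rate is $\varepsilon^{m-1}$ for linear equations of class $C^{m,\alpha}$, and $\varepsilon^{[m/2]}$ for concave fully nonlinear equations of class $C^{m,1}$. We prove both theorems at once, using three short lemmas and one induction. The same proof gives the rate $\varepsilon^{m-1}$ in the nonlinear case, assuming only $C^{m,\alpha}$ regularity.

## 1. The result

Let $\mathbb T=\mathbb R^n/\mathbb Z^n$, let $\mathcal S^n$ be the space of symmetric matrices, and write $a:M=\operatorname{tr}(aM)$. Fix $0<\lambda\le\Lambda$, and call a symmetric matrix field $a$ *elliptic* if $\lambda I\le a\le\Lambda I$.

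Let $m\ge2$ and $0<\alpha\le1$. Let $\Omega$ be a bounded $C^{m+2,\alpha}$ domain and $g\in C^{m+2,\alpha}(\overline\Omega)$. We consider
$$
F(D^2u^\varepsilon,x,x/\varepsilon)=0\ \text{ in }\Omega,\qquad u^\varepsilon=g\ \text{ on }\partial\Omega, \tag{1}
$$
where $F=F(M,x,y)$ is defined on $\mathcal S^n\times\overline\Omega\times\mathbb T$ and satisfies:

**(H)** $F$ is concave in $M$, its derivative $F_M$ is elliptic, and $\|F\|_{C^{m,\alpha}(\overline B_L\times\overline\Omega\times\mathbb T)}\le\sigma(1+L)$ for all $L\ge1$.

This includes the linear case $F=A(y):M-f(x)$. By *the data* we mean $n,m,\alpha,\lambda,\Lambda,\sigma,\Omega$ and $\|g\|_{C^{m+2,\alpha}}$.

### The correctors

Fix $2\le r\le m$. Consider $w_0,\dots,w_r\in C^2(\overline\Omega\times\mathbb T)$ with $w_0,w_1$ independent of $y$, and put
$$
\eta^\varepsilon(x)=\sum_{k=0}^r\varepsilon^kw_k(x,x/\varepsilon).
$$
With $w_{r+1}=w_{r+2}=0$ and $(D_{xy}w)_{ij}=w_{x_iy_j}+w_{x_jy_i}$, define
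$$
X_k=D_x^2w_k+D_{xy}w_{k+1}+D_y^2w_{k+2},\qquad
\Phi(t,x,y)=F\Big(\sum_{k=0}^rt^kX_k(x,y),\,x,\,y\Big).
$$
The chain rule gives
$$
F(D^2\eta^\varepsilon,x,x/\varepsilon)=\Phi(\varepsilon,x,x/\varepsilon). \tag{2}
$$
The *interior correctors* are defined by the equations
$$
\partial_t^k\Phi(0,\cdot,\cdot)=0\qquad(0\le k\le r-2) \tag{3}
$$
and the normalization
$$
w_0|_{\partial\Omega}=g,\qquad w_k(\cdot,0)|_{\partial\Omega}=0\ \ (1\le k\le r-2),\qquad w_k(\cdot,0)=\psi_k\ \ (k=r-1,r). \tag{4}
$$
Here $\psi_{r-1},\psi_r\in C^{2,\alpha}(\overline\Omega)$ are arbitrary given functions, for instance zero. The *boundary layer corrector* $\theta^\varepsilon$ is defined by
$$
F(D^2\eta^\varepsilon+D^2\theta^\varepsilon,x,x/\varepsilon)=F(D^2\eta^\varepsilon,x,x/\varepsilon)\ \text{ in }\Omega,\qquad
\theta^\varepsilon=g-\eta^\varepsilon\ \text{ on }\partial\Omega. \tag{5}
$$

**Theorem.** *Assume (H) and $2\le r\le m$. Exactly one family $w_0,\dots,w_r$ as above satisfies (3) and (4). Problems (1) and (5) have unique viscosity solutions, which are classical, and*
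$$
\|u^\varepsilon-\eta^\varepsilon-\theta^\varepsilon\|_{L^\infty(\Omega)}\le C\varepsilon^{r-1}\qquad(0<\varepsilon\le1).
$$
*Moreover, $u=w_0$ solves the effective problem $\overline F(D^2u,x)=0$, $u|_{\partial\Omega}=g$, with $\overline F$ as in Lemma 3, and $\|u^\varepsilon-u\|_{L^\infty(\Omega)}\le C\varepsilon$. The constant $C$ depends only on the data and the $C^2$ norms of $\psi_{r-1},\psi_r$.*

### Previous results

Two-scale expansions are classical [BLP], and the nonlinear cell problem and qualitative homogenization of (1) are due to Evans [E]. Kim and Lee [KL] proved two cases of the theorem:

- **Main Theorem I:** $F=A(y):M-f(x)$ and $r=m$.
- **Main Theorem II:** $\alpha=1$ and $r=[m/2]+1$.

Section 6 checks that their hypotheses and correctors are covered by ours. Their sequels [KL2, KL3] treat parabolic Cauchy problems and viscous Hamilton–Jacobi equations. Optimal low order rates for linear equations are studied in [GTY, ST]. I know of no other proof of the two theorems of [KL], and of no improvement of the exponent $[m/2]$ under their hypotheses.

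### What is new

The proof in [KL] takes about two dozen lemmas. We simplify it in three ways.

1. **One induction step solves one linear equation.** We take as a single unknown the slow part of $w_k$ together with the oscillating part of $w_{k+2}$. System (3) is triangular in these pairs. This replaces both corrector constructions of [KL], including the nonlinear one, which runs two steps ahead with provisional correctors.
2. **Regularity in the slow variables comes from the smoothness of operator inversion.** This replaces the discounted cell problems, the difference quotients and their double limits. Allowing the Hölder exponent to decrease makes the derivative count immediate. One derivative is lost per order, where the nonlinear construction of [KL] loses two. This gives the better rate.
3. **No qualitative homogenization theory is needed.** The convergence $u^\varepsilon\to u$ is a consequence of the estimate.

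The individual tools are standard. Splitting a corrector into slow and oscillating parts already occurs in [BLP, KL], and the final barrier is the one in [KL]. The continuity method and the implicit function theorem are applied to $k$-Hessian cell problems in [JLTT]. Formula (12) below is the familiar minimax formula for effective Hamiltonians.

## 2. Tools and notation

### Classical elliptic theory

We use four classical facts, none of which concerns homogenization. The same facts underlie [KL]. Their constants depend only on $n,\lambda,\Lambda$, the domain, and the exponents and bounds in the hypotheses. Below, $0<\beta<1$.

**(T1) Harnack inequality** [CC, Theorem 4.3]. If $a$ is continuous and elliptic and $0\le v\in C^2(\overline B_{2\sqrt n})$, then
$$\sup_{B_{\sqrt n}}v\le C\big(\inf_{B_{\sqrt n}}v+\|a:D^2v\|_\infty\big),\qquad C=C(n,\lambda,\Lambda).$$

**(T2) Schauder theory** [GT, Chapter 6]. Let $a$ be elliptic.

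- If $a\in C^\beta(\mathbb T)$ and $v\in C^{2,\beta}(\mathbb T)$, then $\|v\|_{C^{2,\beta}}\le C(\|v\|_\infty+\|a:D^2v\|_{C^\beta})$.
- If $a,h\in C^{k,\beta}(\overline\Omega)$ with $k\le m$ and $\beta\le\alpha$, then $a:D^2\psi=h$, $\psi|_{\partial\Omega}=0$ has a unique classical solution, and $\|\psi\|_{C^{k+2,\beta}}\le C\|h\|_{C^{k,\beta}}$.

**(T3) Evans–Krylov theory** ([CC, Theorems 6.6 and 8.1] for (a), [S] for (b)). Call $G(M,z)$ *admissible* if it is concave in $M$ and, for some $K$ and some $\kappa\in(0,1]$,
$$
\lambda\operatorname{tr}N\le G(M+N,z)-G(M,z)\le\Lambda\operatorname{tr}N\qquad(N\ge0),
$$
$$
|G(0,z)|\le K,\qquad |G(M,z)-G(M,z')|\le K(1+|M|)\,|z-z'|^\kappa .
$$
For such $G$ there is $\beta=\beta(n,\lambda,\Lambda,\kappa)$ with the following properties.

- (a) A $C^2$ solution of $G(D^2v,z)=0$ in $B_{2\sqrt n}$ satisfies $\|v\|_{C^{2,\beta}(B_{\sqrt n})}\le C(1+\|v\|_\infty)$.
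- (b) The problem $G(D^2v,x)=0$ in $\Omega$, $v|_{\partial\Omega}=g$ has a solution with $\|v\|_{C^{2,\beta}(\overline\Omega)}\le C$.

**(T4) Schauder bootstrap** [ADN, §11]. Suppose that $v\in C^{2,\beta}(\overline\Omega)$ solves the problem in (T3b), that $\beta\le\alpha$, and that $G\in C^{m,\beta}(\overline B_L\times\overline\Omega)$ for some $L>\|D^2v\|_\infty$. Then $\|v\|_{C^{m+2,\beta}(\overline\Omega)}\le C$.

We also need an elementary comparison. Let $G$ be admissible, let $U\in C(\overline\Omega)$ be a viscosity solution of $G(D^2U,x)=0$, and let $V\in C^2(\overline\Omega)$. With $d=\operatorname{diam}\Omega$,
$$
\|U-V\|_\infty\le\max_{\partial\Omega}|U-V|+\frac{d^2}{2n\lambda}\,\|G(D^2V,\cdot)\|_\infty . \tag{6}
$$
Indeed, take $\delta>\|G(D^2V,\cdot)\|_\infty$, a point $x_0\in\Omega$, and $q=\delta(d^2-|x-x_0|^2)/(2n\lambda)$. Then $V+q$ is a strict classical supersolution, so $U-V-q$ has no interior maximum. Likewise $U-V+q$ has no interior minimum. This proves (6). In particular, the solution in (T3b) is the only viscosity solution.

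### Function classes

Let the parameter $p$ range over $P=\overline\Omega$ or $P=\overline B_L\times\overline\Omega$. Derivatives in $p$ are taken in the interior and extended by continuity. Since $\partial\Omega$ is $C^1$, a function with bounded derivative on $P$ is Lipschitz. Define:

- $\mathcal H^k$: the functions on $P\times\mathbb T$ whose $p$-derivatives of orders $0,\dots,k$ are Hölder continuous in $(p,y)$, with *some* positive exponent.
- $\mathcal V^k$: the functions $v$ with $v(p,0)=0$ and $v,\,D_yv,\,D_y^2v\in\mathcal H^k$.

By the chain rule, $\mathcal H^k$ is closed under sums, products, and composition with $C^{k,\beta}$ maps, either on the outside or in the variable $p$. Also
$$
\mathcal H^k=\bigcup_{0<\beta<1}C^{k,\beta}\big(P;\,C^\beta(\mathbb T)\big). \tag{7}
$$
The inclusion $\supset$ is clear. Conversely, a jointly $2\beta$-Hölder function $h$ satisfies
$$
|h(p,y)-h(p',y)-h(p,y')+h(p',y')|\le C\min\{|p-p'|,|y-y'|\}^{2\beta}\le C|p-p'|^\beta|y-y'|^\beta .
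$$
Apply this to each $p$-derivative. These are then Hölder maps into $C^\beta(\mathbb T)$, and by the fundamental theorem of calculus they are also the derivatives in that space.

**Convention.** All regularity statements below are quantitative. The Hölder exponent and the bound obtained depend only on the data, on $L$ where it occurs, and on the exponents and bounds assumed. The exponent is lowered only finitely many times.

## 3. The linear two-scale equation

For a continuous elliptic field $a$ on $\mathbb T$, write the cell problem $a:D^2v+h=\gamma$, with $\gamma\in\mathbb R$, as
$$
\mathcal L_a(v,\gamma):=\gamma-a:D^2v=h .
$$
Let $E^\beta=\{v\in C^{2,\beta}(\mathbb T):v(0)=0\}\times\mathbb R$.

**Lemma 1.**

*(a) If $v\in C^2(\mathbb T)$, $v(0)=0$ and $\mathcal L_a(v,\gamma)=h$, then $\min h\le\gamma\le\max h$ and $\|v\|_\infty\le C(n,\lambda,\Lambda)\|h\|_\infty$.*

*(b) If $a\in C^\beta(\mathbb T)$, then $\mathcal L_a:E^\beta\to C^\beta(\mathbb T)$ is invertible, and $\|\mathcal L_a^{-1}\|\le C(n,\lambda,\Lambda,\beta,\|a\|_{C^\beta})$.*

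*(c) If $a,h\in\mathcal H^k$ and $a$ is elliptic, then $\mathcal L_{a(p,\cdot)}^{-1}h(p,\cdot)$ belongs to $\mathcal V^k\times\mathcal H^k$.*

*Proof.* (a) Evaluate the equation at a maximum and at a minimum of $v$ to bound $\gamma$. Then apply (T1) to $v-\min v$, noting that $B_{\sqrt n}$ contains a period cell.

(b) By (a) and (T2), $\|(v,\gamma)\|_{E^\beta}\le C\|\mathcal L_b(v,\gamma)\|_{C^\beta}$ for all $b$ on the segment from $\lambda I$ to $a$. The operator $\mathcal L_{\lambda I}$ is onto: take $\gamma=\int_{\mathbb T}h$ and solve Poisson's equation. The method of continuity [GT, Theorem 5.2] gives the claim.

(c) By (7), for some $\beta$ the maps $p\mapsto h(p,\cdot)\in C^\beta(\mathbb T)$ and $p\mapsto\mathcal L(p):=\mathcal L_{a(p,\cdot)}$ are $C^{k,\beta}$, the latter in operator norm. So is $p\mapsto\mathcal L(p)^{-1}$, by (b) and the identities
$$
\mathcal L(p)^{-1}-\mathcal L(p')^{-1}=\mathcal L(p)^{-1}\big(\mathcal L(p')-\mathcal L(p)\big)\mathcal L(p')^{-1},\qquad
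\partial_p(\mathcal L^{-1})=-\mathcal L^{-1}(\partial_p\mathcal L)\mathcal L^{-1}.
$$
Hence $\mathcal L^{-1}h\in C^{k,\beta}(P;E^\beta)\subset\mathcal V^k\times\mathcal H^k$. ∎

**Lemma 2.** *Let $P=\overline\Omega$ and $2\le k\le m$, and let $a,h\in\mathcal H^k$ with $a$ elliptic. The problem*
$$
a(x,y):\big(D^2\psi(x)+D_y^2v(x,y)\big)+h(x,y)=0,\qquad\psi|_{\partial\Omega}=0,\quad v(\cdot,0)=0 \tag{8}
$$
*has exactly one $C^2$ solution $(\psi,v)$. It satisfies $\psi\in\mathcal H^{k+2}$ and $v\in\mathcal V^k$.*

*Proof.* For each $x$ put $(\tilde h,\bar h)=\mathcal L_a^{-1}h$ and, entry by entry, $(\tilde a,\bar a)=\mathcal L_a^{-1}a$. These pairs lie in $\mathcal V^k\times\mathcal H^k$ by Lemma 1(c). The matrix $\bar a(x)$ is elliptic, by Lemma 1(a) applied to $a\xi\cdot\xi$.

The equation in (8) says $\mathcal L_a(v,0)=a:D^2\psi+h$. By linearity, this is equivalent to
$$
\bar a:D^2\psi+\bar h=0,\qquad v=\tilde a:D^2\psi+\tilde h .
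$$
By (T2), the first equation and the boundary condition determine $\psi\in\mathcal H^{k+2}$. The second then determines $v\in\mathcal V^k$. ∎

## 4. The nonlinear cell problem

**Lemma 3.** *For each $p=(M,x)\in\mathcal S^n\times\overline\Omega$, exactly one pair $(W,\gamma)\in C^2(\mathbb T)\times\mathbb R$ satisfies*
$$
F(M+D^2W,x,y)=\gamma\ \text{ on }\mathbb T,\qquad W(0)=0. \tag{9}
$$
*Denote it by $(W(p,\cdot),\overline F(p))$. Then $W\in\mathcal V^m$ and $\overline F\in\mathcal H^m$ on every $P=\overline B_L\times\overline\Omega$, and $\overline F$ is admissible.*

*Proof.* **Uniqueness and a priori bound.** The difference of two solutions is annihilated by $\mathcal L_b$, where $b$ is an average of values of $F_M$. It vanishes by Lemma 1(a).

Similarly, a solution satisfies $\mathcal L_b(W,\gamma)=F(M,x,\cdot)$ with $b=\int_0^1F_M(M+\tau D^2W,x,\cdot)\,d\tau$. Hence $|\gamma|+\|W\|_\infty\le C\rho$, where $\rho=1+|M|$. The function $W/\rho$ solves the equation with operator
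$$G(N,y)=\rho^{-1}\big(F(M+\rho N,x,y)-\gamma\big).$$
By (H), this operator is admissible with $\kappa=1$ and $K$ independent of $p$. So (T3a) gives
$$
|\gamma|+\|W\|_{C^{2,\beta}(\mathbb T)}\le C(1+|M|), \tag{10}
$$
with $\beta$ and $C$ depending only on the data.

**Existence.** The bound (10) holds uniformly for the operators $F^s=sF+(1-s)\lambda\operatorname{tr}$, $0\le s\le1$, because they satisfy (H) uniformly. For $(W,\gamma)\in E^\beta$, consider
$$
\mathcal N(s,p,W,\gamma)=\gamma-F^s(M+D^2W,x,\cdot)\in C^\beta(\mathbb T).
$$
This map is $C^1$ because $F\in C^2$ (cf. [GT, §17.2]). To see this, use the formula
$$H(z)-H(z')=\int_0^1DH\big(z'+\tau(z-z')\big)\,d\tau\cdot(z-z').$$
For $H=DF$ it shows that composition with $DF$ is continuous in the $C^\beta$ norm. For $H=F$ it then gives continuous differentiability, since $C^\beta(\mathbb T)$ is a Banach algebra.

The derivative of $\mathcal N$ in $(W,\gamma)$ is $\mathcal L_a$ with $a=F^s_M(M+D^2W,x,\cdot)$. It is invertible by Lemma 1(b). For fixed $p$, the set of $s\in[0,1]$ for which $\mathcal N$ has a zero is therefore open, by the implicit function theorem. It is closed by (10) and Arzelà–Ascoli, and it contains $0$ (take $W=0$). So it contains $1$.

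**Regularity in $p$.** By the implicit function theorem and uniqueness, $p\mapsto(W,\overline F)\in E^\beta$ is $C^1$ on $\mathcal S^n\times\Omega$. Differentiating (9) gives
$$
(\partial_pW,\partial_p\overline F)=\mathcal L_a^{-1}h,\qquad
a=F_M(M+D_y^2W,x,y),\quad h=(\partial_pF)(M+D_y^2W,x,y). \tag{11}
$$
By (10) and Lemma 1(b), this derivative is bounded in $E^\beta$ on the interior of $P$. So $p\mapsto(W,\overline F)$ is Lipschitz there, and its continuous extension to $P$ still solves (9). Thus $(W,\overline F)\in\mathcal V^0\times\mathcal H^0$.

Suppose $(W,\overline F)\in\mathcal V^k\times\mathcal H^k$ with $k\le m-1$. Then $a,h\in\mathcal H^k$, since $DF\in C^{m-1,\alpha}$. By (11) and Lemma 1(c), $(W,\overline F)\in\mathcal V^{k+1}\times\mathcal H^{k+1}$. Induction gives the stated regularity.

**Admissibility.** We have
$$
\overline F(M,x)=\max_{\varphi\in C^2(\mathbb T)}\ \min_{y\in\mathbb T}\ F(M+D^2\varphi(y),x,y). \tag{12}
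$$
Indeed, $D^2\varphi\le D^2W$ at a maximum point of $\varphi-W$. So each minimum is at most $\overline F(M,x)$, with equality for $\varphi=W$.

The ellipticity inequalities pass directly from $F$ to $\overline F$ through (12). The minimum in (12) is jointly concave in $(M,\varphi)$, so $\overline F$ is concave in $M$. Finally, (10) bounds $\overline F(0,x)$, and testing (12) at $(M,x')$ with $\varphi=W(M,x,\cdot)$ gives, by (10) and (H),
$$
\overline F(M,x')\ge\overline F(M,x)-C(1+|M|)\,|x-x'|.
$$
Exchanging $x$ and $x'$ completes the proof. ∎

## 5. Proof of the theorem

**The correctors.** Write
$$
w_k(x,y)=\psi_k(x)+v_{k-2}(x,y),\qquad\psi_k=w_k(\cdot,0),
$$
so that $v_k(\cdot,0)=0$ and $v_{-2}=v_{-1}=0$. Since $\psi_{r-1}$ and $\psi_r$ are given, the unknowns are the pairs $(\psi_k,v_k)$ for $0\le k\le r-2$. For these $k$,
$$
X_k=\big(D^2\psi_k+D_y^2v_k\big)+D_{xy}v_{k-1}+D_x^2v_{k-2}. \tag{13}
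$$
We show by induction that the $k$-th equation of (3), with the boundary condition in (4), has exactly one solution $(\psi_k,v_k)$, and that
$$
\psi_k\in\mathcal H^{m-k+2},\qquad v_k\in\mathcal V^{m-k}. \tag{14}
$$
By (13), the statements (14) up to index $k$ imply $X_k\in\mathcal H^{m-k}$.

*The case $k=0$.* The equation is $F(D^2\psi_0+D_y^2v_0,x,y)=0$. By Lemma 3, it is equivalent to
$$
\overline F(D^2\psi_0,x)=0,\qquad v_0(x,y)=W(D^2\psi_0(x),x,y).
$$
By Lemma 3, (T3b), (6) and (T4), the first equation has a unique solution $u=\psi_0$ with boundary values $g$, and $u\in\mathcal H^{m+2}$. The second then gives $v_0\in\mathcal V^m$.

*The case $1\le k\le r-2$.* Put $a=F_M(X_0,x,y)$. This field is elliptic and belongs to $\mathcal H^{m-1}$. By the chain rule,
$$
\frac1{k!}\,\partial_t^k\Phi(0,\cdot,\cdot)=a:X_k+Q_k,
$$
where $Q_k$ is a linear combination of terms
$$D_M^lF(X_0,x,y)[X_{j_1},\dots,X_{j_l}],\qquad 2\le l\le k,\quad 1\le j_i\le k-1.$$
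Thus $Q_k$ is already known. Each of its factors lies in $\mathcal H^{m-k}$, and so do $D_{xy}v_{k-1}$ and $D_x^2v_{k-2}$. By (13), the $k$-th equation is exactly problem (8) for $(\psi_k,v_k)$, with
$$
h=a:\big(D_{xy}v_{k-1}+D_x^2v_{k-2}\big)+Q_k\in\mathcal H^{m-k}.
$$
Since $m-k\ge2$, Lemma 2 gives existence, uniqueness and (14). This completes the induction.

In particular, every $v_k$ lies in $\mathcal V^2$. So $w_0,\dots,w_r$ have Hölder continuous second derivatives on $\overline\Omega\times\mathbb T$, and their $C^2$ norms are at most $C$.

**The estimate.** The $X_k$ are bounded, so $|\partial_t^{r-1}\Phi|\le C$ for $0\le t\le1$. By (2), (3) and Taylor's theorem, the residual $R^\varepsilon(x)=F(D^2\eta^\varepsilon,x,x/\varepsilon)$ satisfies
$$
\|R^\varepsilon\|_\infty\le C\varepsilon^{r-1}\qquad(0<\varepsilon\le1).
$$
In terms of $V=\eta^\varepsilon+\theta^\varepsilon$, problem (5) reads
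$$F(D^2V,x,x/\varepsilon)=R^\varepsilon\ \text{ in }\Omega,\qquad V=g\ \text{ on }\partial\Omega.$$
For fixed $\varepsilon$, the function $R^\varepsilon$ is Hölder continuous. Hence (T3b) and (6) show that this problem and (1) have unique viscosity solutions, and that they lie in $C^2(\overline\Omega)$.

Now apply (6), whose constant does not depend on $\varepsilon$, to $u^\varepsilon$ and $V$:
$$
\|u^\varepsilon-\eta^\varepsilon-\theta^\varepsilon\|_\infty\le\frac{d^2}{2n\lambda}\|R^\varepsilon\|_\infty\le C\varepsilon^{r-1}.
$$
Finally, $\|\eta^\varepsilon-u\|_\infty\le C\varepsilon$, so (6) applied to $u^\varepsilon$ and $\eta^\varepsilon$ gives $\|u^\varepsilon-u\|_\infty\le C\varepsilon$. ∎

## 6. Recovering the statements of Kim and Lee

This section only matches definitions.

**Main Theorem I.** Let $A=(a_{ij})\in C^{m,\alpha}(\mathbb T)$ be elliptic and let $f\in C^{m,\alpha}(\overline\Omega)$. Then $F=A(y):M-f(x)$ satisfies (H), with $\sigma$ controlled by the norms of $A$ and $f$. Take $r=m$.

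The correctors of [KL] are written as
$$w_k=\sum_{l=0}^k\chi^{i_1\dots i_l}(y)\,\partial_{i_1\dots i_l}\psi_{k-l}(x),$$
where $\chi^\emptyset=1$, $\chi^i=0$ and, for $l\ge2$,
$$
(\chi^{i_1\dots i_l},\bar a_{i_1\dots i_l})=\mathcal L_A^{-1}\big(2a_{i_lj}\,\partial_j\chi^{i_1\dots i_{l-1}}+a_{i_{l-1}i_l}\,\chi^{i_1\dots i_{l-2}}\big).
$$
Substitution gives $w_k(\cdot,0)=\psi_k$ and, for $k\le m-2$,
$$A:X_k=\sum_{l=2}^{k+2}\bar a_{i_1\dots i_l}\,\partial_{i_1\dots i_l}\psi_{k+2-l}.$$
Their $\psi_k$ are defined by setting this sum equal to $f$ for $k=0$ and to $0$ for $1\le k\le m-2$, with the boundary values in (4). Their $\psi_{m-1}$ and $\psi_m$ are arbitrary, with norms controlled by those of $f$ and $g$. So their correctors satisfy (3) and (4), and coincide with ours by uniqueness.

By linearity, the solution of (5) is $\theta^\varepsilon=\sum_{k=1}^m\varepsilon^kz_k^\varepsilon$, where
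$$A(x/\varepsilon):D^2z_k^\varepsilon=0\ \text{ in }\Omega,\qquad z_k^\varepsilon=-w_k(x,x/\varepsilon)\ \text{ on }\partial\Omega.$$
These are their boundary layer correctors. The theorem gives their bound $C\varepsilon^{m-1}$, with the same dependence of $C$.

**Main Theorem II.** Their hypotheses imply (H) with $\alpha=1$. In particular, taking $N=t\,\xi\otimes\xi$ in their condition $\lambda\|N\|\le F(M+N,x,y)-F(M,x,y)\le\Lambda\|N\|$ shows that $F_M$ is elliptic. Take $r=[m/2]+1$, which lies between $2$ and $m$, and take $\psi_{r-1}=\psi_r=0$.

Their interior correctors are defined as solutions of (3). Each is the sum of terms vanishing at $y=0$ and a function $\psi_k(x)$ vanishing on $\partial\Omega$, with the last two $\psi_k$ equal to zero. This is (4). Their boundary layer corrector is defined by (5). The theorem gives their bound $C\varepsilon^{[m/2]}$, with one constant for all $0<\varepsilon\le1$. Taking $r=m$ instead gives $C\varepsilon^{m-1}$, which is a better rate for every $m\ge3$.
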